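\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\sC}{\mathsf C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Aut}{Aut}

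\begin{document}

\title[Getting to the root]{Getting to the root: factorisation and the powers of $r$ in Chiodo classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chiodo classes attached to the $r$-th roots of a degree zero line bundle
$\omega_{\log}^{k}(-\sum a_ip_i)$ are polynomials in $r$ for large $r$. In codimension
at least $g$, their lowest coefficients are given by double ramification cycles.
M\"oller and Prado asked which other powers of $r$ occur, and conjectured that the
one-dimensional Chiodo class is a binomial.

We prove this conjecture and compute the second term, which is present only for $k<0$.
More generally, in every codimension at least $g$ we give an explicit interval
containing all exponents of $r$. With at least two markings, we show that every exponent
in the interval occurs for suitable weights. These results follow from a factorisation
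of the total Chiodo class as a sum over two-level graphs, in which the upper level does
not depend on $r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $k,a_1,\dots,a_n$ be integers with $\sum a_i=k(2g-2+n)$, so that the line bundle
\[
 \cL=\omega_{\log}^{k}\Big(-\sum_{i=1}^n a_ip_i\Big)
\]
on the universal curve over $\Mbar_{g,n}$ has degree zero. Its $r$-th roots form a moduli
space with a universal root $\cT$ and a forgetful map $\epsilon$ to $\Mbar_{g,n}$. The
\emph{Chiodo classes} are
\begin{equation}\label{eq:defC}
 \sC^e(r)=r^{2e+1-2g}\,\epsilon_*c_e(-R\pi_*\cT)\in\CH^e(\Mbar_{g,n}).
\end{equation}
Chiodo computed the Chern character of $R\pi_*\cT$ in \cite{Chi08}. Classes of this kind
appear in ELSV-type formulae for Hurwitz numbers \cite{LPSZ17} and in the computation of
the Euler characteristic of $\mathcal M_{g,n}$ \cite{GLN23}.

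Janda, Pandharipande, Pixton and Zvonkine \cite{JPPZ17} showed that $\sC^e(r)$ is a
polynomial for large $r$, and that for $k=0$ the constant term of $\sC^g(r)$ is the
double ramification cycle. For $e>g$ the constant term vanishes by work of Clader and
Janda \cite{CJ18}. In fact $\sC^{g+u}(r)$ is divisible by $r^u$, and the coefficient of
$r^u$ is the push-forward of the logarithmic double ramification cycle times the $u$-th
power of a tautological divisor class. This was proved for $k=0$ by Fan, Wu and You
\cite{FWY21}, conjectured for all $k$ in \cite{CGHMS25}, and proved by Chiodo and Holmes
\cite{CH24}.

\subsection{Beyond the lowest coefficient}
Less is known about the other coefficients. Chiodo's formula only bounds the degree of
$\sC^{g+u}(r)$ by $2g+2u$. In the related setting of Gromov--Witten invariants of root
stacks, Tseng and You \cite{TY22} bounded the degree in $r$ by $2g-1$.

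M\"oller and Prado found that much more cancellation takes place in top codimension.
They proved that $\int\sC^{3g-3+n}(r)$ is a monomial as soon as
$r>|k|(2g-2+n)+\sum|a_i|$ \cite[Theorem~1.1]{MP26}, and used this in their work on large
genus Masur--Veech volumes. In the discussion following that theorem, they ask for the
precise degrees of the terms of $\sC^{g+u}(r)$, and they conjecture that the next-to-top
class $\sC^{3g-4+n}(r)$ is a binomial for large $r$. Their weights $m_i$ are our $a_i-k$.

\subsection{Our results}
Let $0\le u\le 2g-3+n$, and let $d=2g-3+n-u$ be the dimension of the cycle
$\sC^{g+u}(r)$. Put
\begin{equation}\label{eq:defJ}
 J_k(g,d)=
 \begin{cases}
  \max\big(0,\ \min(2g-1,d)\big) & \text{if } k<0,\\
  \max\big(0,\ 2\min(g,\lfloor d/2\rfloor)-1\big) & \text{if } k\ge 0.
 \end{cases}
\end{equation}
We prove in Theorem~\ref{thm:bound} that the only powers of $r$ in $\sC^{g+u}(r)$ are
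\begin{equation}\label{eq:range}
 r^u,\ r^{u+1},\ \dots,\ r^{u+J_k(g,d)}.
\end{equation}
In Theorem~\ref{thm:sharp} we prove that for all $k$, $g$, $u$ and all $n\ge2$, each of
these powers does occur once two of the weights are large and of opposite sign. So for
$n\ge 2$, the list \eqref{eq:range} is exactly the list of powers that occur for some
choice of weights.

The case $d=1$ proves the conjecture of M\"oller and Prado, in the Chow ring. We obtain
more precise information in Theorem~\ref{thm:low}. For $k\ge0$ the next-to-top class is
again a monomial. For $k<0$ its second coefficient is
\[
 |k|\;\xi_*\big([\Mbar_{1,1}]\times Z\big),
\]
where $\xi$ attaches an elliptic tail and $Z$ is the coefficient of the top Chiodo class
in genus $g-1$ with weights $(a_1,\dots,a_n,-k)$. The case $d=0$ gives their theorem with
half the lower bound on $r$.

All of this rests on Theorem~\ref{thm:factor}, which writes the total Chiodo class as a
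sum over graphs with two levels. The upper vertices carry the lowest coefficients, which
are known. A lower vertex of genus $h$ carries a class of codimension less than $h$ and
of degree at most $2h-1$ in $r$. A high power of $r$ therefore forces the cycle to have
large dimension.

The geometric input is virtual localisation on a bundle of orbifold projective lines.
This technique was applied to double ramification cycles in \cite{JPPZ17,JPPZ20}, and to
root stacks in \cite{FWY21,TY22}. We take the bundle over the universal curve, which
allows any $k$, and we take roots of independent orders at its two ends, as for the
stacky curves of \cite{Joh14}. The product that we use to organise the graph sums is a
cycle-valued version of the star product of \cite{EGH00,BR16}.

\subsection{Future work}
Two questions remain open.
\begin{itemize}
 \item For an individual choice of weights, fewer powers than in \eqref{eq:range} may
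 occur, see Example~\ref{ex:principal}. We do not classify these weights. In particular,
 for $n\le1$, where $k$ determines the weights, we only prove the inclusion in
 \eqref{eq:range}.
 \item The classes on the lower vertices are given by a recursion. We know them in
 closed form only in genus at most one.
\end{itemize}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects the facts on Chiodo classes that we use and introduces
two-level graphs. Section~\ref{sec:bilinear} contains the localisation argument. In
Section~\ref{sec:factor} we deduce the factorisation, the degree bounds and the closed
expressions. Section~\ref{sec:sharp} shows that the bounds are sharp.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\C$, and Chow groups have rational coefficients. For a real number $y$ we
write $y^\pm=\max(\pm y,0)$. The integer $k$ is fixed.

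A \emph{type} is a triple $\tau=(g,n,a)$ with $a\in\Z^n$ such that
\[
 \chi\coloneqq 2g-2+n>0,\qquad \sum_{i=1}^n a_i=k\chi .
\]
Its \emph{size} is
\begin{equation}\label{eq:size}
 N(\tau)=k^-\chi+\sum_i a_i^+=k^+\chi+\sum_i a_i^-=\frac12\Big(|k|\chi+\sum_i|a_i|\Big).
\end{equation}
For a stable graph $\Gamma$, the gluing map is denoted by $\xi_\Gamma$. A vertex $v$ has
genus $g_v$ and valence $n_v$, and $\chi_v=2g_v-2+n_v$. For a $K$-theory class $E$ of
rank $\rho$ we put $e_y(E)=\sum_i c_i(E)\,y^{\rho-i}$.

\subsection{Chiodo classes}
Roots of $\cL$ are taken on twisted curves with untwisted markings, and the $a_i$ are not
reduced modulo $r$. The map $\epsilon$ has degree $r^{2g-1}$. One may use either
stabilisers of order $r$ at all nodes or faithful stabilisers, since the resulting classes
on $\Mbar_{g,n}$ agree. Let $\beta_m(y)=(-1)^{m-1}B_{m+1}(y)/(m(m+1))$, where $B_m(y)$ are
the Bernoulli polynomials.

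\begin{theorem}[{\cite{Chi08,JPPZ17}}]\label{thm:known}
We have
\begin{equation}\label{eq:graph}
\begin{split}
 r^{1-2g}\epsilon_*c(-R\pi_*\cT)
 =\sum_{\Gamma,w}\frac{r^{-h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\bigg[
 &\prod_v e^{-\sum_{m\ge1}\beta_m(k/r)\kappa_m(v)}
 \prod_i e^{\sum_{m\ge1}\beta_m(a_i/r)\psi_i^m}\\
 &\times\prod_{(h,h')}
 \frac{1-e^{\sum_{m\ge1}\beta_m(w(h)/r)(\psi_h^m-(-\psi_{h'})^m)}}{\psi_h+\psi_{h'}}\bigg].
\end{split}
\end{equation}
Here $\Gamma$ runs over stable graphs, $(h,h')$ over their edges, and $w$ over maps from
half-edges to $\{0,\dots,r-1\}$ which, modulo $r$, equal $a_i$ on the $i$-th leg, sum to
zero on each edge, and sum to $k\chi_v$ at each vertex $v$.

For every type, $\sC^e(r)$ is a polynomial in $r$ for large $r$. For $k=0$, the constant
term of $\sC^g(r)$ is the double ramification cycle $\DR_g(a)$.
\end{theorem}

\begin{definition}
For a type $\tau$ and $u\ge-g$, put $D^u_\tau(r)=r^{-u}\sC^{g+u}(r)$, and put
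$D^u_\tau=0$ for $u<-g$. This is a cycle of dimension $\chi-1-u$. The \emph{total Chiodo
class} is
\[
 \Omega^r_\tau(x)=\epsilon_*\,e_{x/r}(-R\pi_*\cT)=\sum_{u=-g}^{\chi-1}D^u_\tau(r)\,x^{-u-1}.
\]
It is homogeneous of degree $g-1$, where $x$ has degree one. We write
$\overline\Omega{}^{\,s}_\tau(x)$ for the same class with $(r,k,a,x)$ replaced by
$(s,-k,-a,-x)$.
\end{definition}

\begin{lemma}\label{lem:limit}
Fix $g$ and $n$. Let $r\to\infty$, and let the weights vary in such a way that
$a/r\to\alpha\in\R^n$. Then $r^{1-2g}\epsilon_*c(-R\pi_*\cT)$ converges in the real
tautological ring, to a limit which depends on $\alpha$ but not on $k$. If $\alpha=0$,
the product of the limit with $\lambda_g$ is $\lambda_g\sum_i(-1)^i\lambda_i$.
\end{lemma}

\begin{proof}
Fix $\Gamma$. Since $B_{m+1}(0)=B_{m+1}(1)$ for $m\ge1$, the bracket in \eqref{eq:graph}
is a continuous function of $k/r$, of $a/r$, and of the edge weights $w/r$ taken modulo
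$1$. The latter range over a coset of $H_1(\Gamma,\frac1r\Z/\Z)$. This coset has a
representative supported on a spanning tree, which is an integral linear function of
$k/r$ and $a/r$. Hence $r^{-h^1(\Gamma)}\sum_w$ is a Riemann sum. It converges to an
integral over a translate of $H_1(\Gamma,\R/\Z)$ determined by $\alpha$.

Now let $\alpha=0$. The class $\lambda_g$ kills the terms in which $\Gamma$ is not a
tree. The limit of a tree term equals the corresponding term of \eqref{eq:graph} for
$r=1$, $k=0$, $a=0$. In that case $\cT=\cO$, and the whole sum is $\sum_i(-1)^i\lambda_i$.
\end{proof}

For a fixed type, the lemma shows that the polynomial $\sC^e(r)$ has degree at most $2e$.
It follows that
\begin{equation}\label{eq:regular}
 \text{for $u<0$, the polynomial $D^u_\tau(r)$ is divisible by $r$ and has degree at most $2g-1$.}
\end{equation}
For $g\ge1$ the lemma also gives
\begin{equation}\label{eq:leading}
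 \lambda_g\cdot[r^{2g-1}]\,D^{-1}_\tau(r)=(-1)^{g-1}\lambda_g\lambda_{g-1}.
\end{equation}

We need two more standard properties. The restriction of $\cT$ to the $i$-th marking has
first Chern class $a_i\psi_i/r$, so
\begin{equation}\label{eq:shift}
 e_{x/r}\big(-R\pi_*\cT(-p_i)\big)=\frac{x+a_i\psi_i}{r}\,e_{x/r}(-R\pi_*\cT).
\end{equation}
Next, let $\xi$ glue two curves of types $\tau_1$ and $\tau_2$ into a curve of type
$\tau$, by identifying a marking $\bullet$ of weight $-w$ on the first with a marking of
weight $w$ on the second. If $0<w<r$, then
\begin{equation}\label{eq:split}
 \xi^*\Omega^r_\tau=(x-w\psi_\bullet)\;\Omega^r_{\tau_1}\times\Omega^r_{\tau_2}.
\end{equation}
Indeed, by the splitting axiom for Chiodo classes \cite{LPSZ17,GLN23}, the class
$\epsilon_*c(-R\pi_*\cT)$ pulls back to $r$ times the product of the classes with weights
$r-w$ and $w$ at the node. One then applies \eqref{eq:shift} at $\bullet$.

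\begin{example}\label{ex:12}
On $\Mbar_{1,2}$, let $\delta$ be the divisor of reducible curves with an elliptic tail.
We have $\psi\coloneqq\psi_1=\psi_2=\lambda_1+\delta$, $\kappa_1=2\psi-\delta$ and
$\delta_{\mathrm{irr}}=12\lambda_1$. Using $\sum_{w=0}^{r-1}B_2(w/r)=1/(6r)$ in
\eqref{eq:graph}, we find for $r>|k|$ that
\[
 D^{-1}(r)=r,\qquad D^0(r)=(a_1-k)^2\psi-\lambda_1+r\,k^-\delta .
\]
\end{example}

\subsection{Two-level graphs}

\begin{definition}
A \emph{two-level graph} of type $\tau$ is a connected stable graph $\Gamma$ of genus $g$
with $n$ legs, with the following additional data.
\begin{enumerate}
 \item Each vertex is declared \emph{lower} or \emph{upper}, and each edge joins a lower
 vertex to an upper one.
 \item Each edge $e$ carries a positive integer $w_e$. Its lower half-edge has weight
 $-w_e$, its upper half-edge has weight $w_e$, and the $i$-th leg has weight $a_i$.
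\end{enumerate}
We require that the weights at each vertex $v$ sum to $k\chi_v$, so that $v$ has a type
$\tau_v$. Automorphisms preserve all these data. The two graphs without edges are called
\emph{trivial}.
\end{definition}

The condition at the vertices is the leaky balancing condition of \cite{CMR25}. We have
$\sum_v\chi_v=\chi$. The first expression in \eqref{eq:size} shows that
$N(\tau_v)\le N(\tau)$ for lower vertices, and the second shows the same for upper
vertices. Thus $w_e\le N(\tau)$, and there are finitely many two-level graphs of each type.

Fix $N_0\ge0$. A \emph{family} $A$ assigns to each type with $N(\tau)\le N_0$ an element
$A_\tau\in\CH^*(\Mbar_{g,n})[x,x^{-1}]$, homogeneous of degree $g-1$, compatibly with
permutations of the markings. The product of two families is
\begin{equation}\label{eq:product}
 (A\circ B)_\tau=\sum_\Gamma\frac{\prod_e w_e}{|\Aut\Gamma|}\,
 \xi_{\Gamma*}\Big(\prod_{v\text{ lower}}A_{\tau_v}\prod_{v\text{ upper}}B_{\tau_v}\Big),
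\end{equation}
where the sum runs over two-level graphs of type $\tau$. This is again homogeneous of
degree $g-1$, since $\sum_v(g_v-1)+|E(\Gamma)|=g-1$. Let $G_+$ be the set of families
which are polynomial in $x$, and $G_-$ the set of those involving only strictly negative
powers of $x$.

\begin{lemma}\label{lem:group}
Families form a group under $\circ$ with neutral element $0$, and $G_+$ and $G_-$ are
subgroups. Every family has a unique factorisation $A_+\circ A_-$ with $A_\pm\in G_\pm$.
\end{lemma}

\begin{proof}
Define three-level graphs in the same way, allowing edges between any two distinct
levels. Contracting the edges between the two lowest levels produces a two-level graph,
together with a two-level graph for each of its lower vertices. This construction is an
equivalence of groupoids, with substitution as its inverse. Hence $(A\circ B)\circ C$ is
the sum over three-level graphs, with coefficient $\prod_ew_e/|\Aut\Gamma|$ and with $A$,
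$B$, $C$ on the three levels. Contracting the edges between the two highest levels gives
the same expression for $A\circ(B\circ C)$.

The trivial graphs contribute $A_\tau+B_\tau$ to \eqref{eq:product}, and all other terms
involve only types with smaller $\chi$. So left and right inverses exist by induction on
$\chi$. The same induction shows that $G_+$ and $G_-$, which are closed under products,
are closed under inverses. Finally, the equation $A=A_+\circ A_-$ expresses
$(A_+)_\tau+(A_-)_\tau$ through $A_\tau$ and terms with smaller $\chi$. The two summands
are its polynomial part and its polar part in $x$.
\end{proof}

\section{A bilinear relation}\label{sec:bilinear}

This section is devoted to the proof of the following statement.

\begin{proposition}\label{prop:bilinear}
For all $r,s>N_0$, the family $\Omega^r\circ\overline\Omega{}^{\,s}$ lies in $G_+$.
\end{proposition}

We fix a type $\tau$ and integers $r,s>N(\tau)$ for the rest of the section.

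\subsection{Formal set-up}
Let $\cC\to\Mbar_{g,n}$ be the universal curve, and let $P\to\cC$ be the projective
completion of the total space of $\cL$. Its sections $P_0$ and $P_\infty$ have normal
bundles $\cL$ and $\cL^{-1}$. Let $\cP\to P$ be the root stack of order $r$ along $P_0$
and of order $s$ along $P_\infty$. It is smooth over $\cC$. Its reduced divisor $\cP_0$
over $P_0$ is the gerbe of $r$-th roots of $\cL$, and the normal bundle of $\cP_0$ is the
universal root. The same holds for $\cP_\infty$, with $s$-th roots of $\cL^{-1}$.

Let $\cK$ be the stack of pairs $(C',f)$ of the following kind. The curve $C'$ is a
twisted prestable curve of genus $g$ with $n$ untwisted markings. Its stabilisation $C$
gives a map $C'\to\cC$, and $f\colon C'\to\cP$ is a lift of this map which is a twisted
stable map with $\deg f^*P_\infty=0$. As $\cO(P_0-P_\infty)$ is the pull-back of $\cL$,
we also have $\deg f^*P_0=0$.

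Consider the stack of twisted stable maps of this degree to the fibres of
$\cP\to\Mbar_{g,n}$, which is a proper Deligne--Mumford stack \cite{AV02}. It maps to the
stack of stable maps to the fibres of $\cC\to\Mbar_{g,n}$, and $\cK$ is the preimage of
the section given by the identity maps. So $\cK$ is also a proper Deligne--Mumford stack.

Over the smooth stack of twisted curves \cite{Ols07}, $\cK$ is open in a stack of sections
of a smooth morphism. It therefore carries the relative perfect obstruction theory
$(R\pi_*f^*T_{\cP/\cC})^\vee$, see \cite{Web22}, and a virtual class.

We let $\C^*$ scale $\cL$ with weight $x$. After passing to a finite cover of $\C^*$, the
normal bundles of $\cP_0$ and $\cP_\infty$ have weights $x/r$ and $-x/s$. The
stabilisation map $\cK\to\Mbar_{g,n}$ is proper and invariant. Hence the push-forward of
the equivariant virtual class is a polynomial in $x$. We will compute it by virtual
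localisation \cite{GP99,CKL17}.

\subsection{The fixed loci}

\begin{lemma}\label{lem:fixed}
The fixed loci of $\cK$ are indexed by the two-level graphs of type $\tau$. A lower vertex
corresponds to a stable curve mapping to $\cP_0$, and an upper vertex to a stable curve
mapping to $\cP_\infty$. An edge $e$ corresponds to a rational bridge, which covers a
fibre of $\cP\to\cC$ with degree $w_e$.
\end{lemma}

\begin{proof}
Let $(C',f)$ be fixed. Every irreducible component of $C'$ either maps into
$\cP_0\cup\cP_\infty$, or covers a fibre with total ramification over its two ends and has
no special points elsewhere. Call components of the second kind \emph{edges}, and let $w_e$
be their degrees. Call the connected components $C_v$ of $f^{-1}(\cP_0)$ \emph{lower
vertices}, and those of $f^{-1}(\cP_\infty)$ \emph{upper vertices}. For now, a vertex may
be a single point.

For a lower vertex $v$ put
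\[
 b_v=\deg\cL|_{C_v}+\sum_{e\ni v}w_e .
\]
We claim that $r$ divides $b_v$. On an edge $e$, the bundle $f^*\cO(\cP_0)$ has age
$w_e/r$ modulo $1$ at the point over $\cP_0$. If $C_v$ is a curve, this bundle has degree
$\frac1r\deg\cL|_{C_v}$ on it, and age $-w_e/r$ modulo $1$ at the adjacent nodes. The
claim holds because the degree minus the sum of the ages is an integer. If $C_v$ is a
point, then it is either an untwisted smooth point or a balanced node between two edges,
and the claim holds again.

On the other hand, $\sum_vb_v=\deg f^*P_0=0$. By \eqref{eq:size}, the degree of $\cL$ on
any subcurve of $C$ is at least $-N(\tau)$. So the negative $b_v$ add up to at least
$-N(\tau)$, and consequently $|b_v|\le N(\tau)<r$ for all $v$. We conclude that $b_v=0$.
In the same way, $\deg\cL|_{C_v}=\sum_{e\ni v}w_e$ at every upper vertex.

In particular, no vertex is a point, so every edge is a bridge with two nodes and no
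markings. A rational component of a vertex with fewer than three special points would be
contracted in $C$, and hence by $f$. This contradicts stability. So all vertices are
stable, and $C$ is obtained from $C'$ by contracting the edges. It follows that
$\deg\cL|_{C_v}=k\chi_v-\sum_{i\in v}a_i$, and the equations just found are the vertex
conditions of a two-level graph. Conversely, gluing roots on the vertices of a two-level
graph to the covers on its edges gives fixed points of $\cK$.
\end{proof}

\subsection{The localisation formula}

\begin{proof}[Proof of Proposition~\ref{prop:bilinear}]
We compute the contribution of a two-level graph $\Gamma$ from the normalisation sequence
of $C'$. The factors are the usual ones for orbifold targets, cf.\ \cite{Liu13}.

\emph{Edges.} The fibre of $\cL$ at a node is trivialised by the residue, so the target
of an edge does not vary over the fixed locus. The cover has $w_e$ automorphisms, which
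gives a factor $1/w_e$. Since $0<w_e<r,s$, the push-forward of $f^*T_{\cP/\cC}$ to the
coarse edge has degree $\lfloor w_e/r\rfloor+\lfloor w_e/s\rfloor=0$. It has no $H^1$,
and its $H^0$ is spanned by the vector field generating the action. This line has weight
zero and cancels against the infinitesimal automorphism of the bridge.

\emph{Nodes.} Consider the node joining $e$ to its lower vertex. Let $r_e$ be the order
of its stabiliser, and let $\psi_e$ be the cotangent class on the coarse curve of the
vertex. The stabiliser acts non-trivially on $f^*T_{\cP/\cC}$, so the node gives no term
in the normalisation sequence. Gluing takes place over the rigidified inertia stack
\cite{AGV08}, which gives a factor $r/r_e$. The smoothing of the node has Euler class
$(x/w_e-\psi_e)/r_e$. Together, these contribute $r/(x/w_e-\psi_e)$. Likewise the upper
node contributes $s/(-x/w_e-\psi'_e)$.

\emph{Vertices.} On a lower vertex $v$, the map $f$ is an $r$-th root of $\cL|_{C_v}$ with
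age $(r-w_e)/r$ at each adjacent node $q_e$, and $f^*T_{\cP/\cC}$ is this root, with
weight $x/r$. Forgetting the orbifold structure at the $q_e$ turns it into
$\cT_v(-\sum_e q_e)$, where $\cT_v$ is the universal root of type $\tau_v$. All of its
cohomology is moving. By \eqref{eq:shift}, the vertex contributes
\[
 \Omega^r_{\tau_v}(x)\prod_{e\ni v}\frac{x-w_e\psi_e}{r}.
\]
Likewise an upper vertex contributes
$\overline\Omega{}^{\,s}_{\tau_v}(x)\prod_{e\ni v}(-x-w_e\psi'_e)/s$.

No obstruction has weight zero, so the fixed locus carries its ordinary fundamental
class. The factors belonging to an edge $e$ multiply to
\[
 \frac1{w_e}\cdot\frac{r}{x/w_e-\psi_e}\cdot\frac{x-w_e\psi_e}{r}
 \cdot\frac{s}{-x/w_e-\psi_e'}\cdot\frac{-x-w_e\psi'_e}{s}=w_e .
\]
After division by $|\Aut\Gamma|$, the contribution of $\Gamma$ is thus its term in
\eqref{eq:product}. So $(\Omega^r\circ\overline\Omega{}^{\,s})_\tau$ is the push-forward
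of the equivariant virtual class, which is polynomial in $x$.
\end{proof}

\begin{example}
Let $(g,n)=(1,2)$ and $k<0$. The graph with a lower vertex of genus one and an upper
vertex of genus zero contributes $-|k|\,(r/x-\lambda_1/x^2)\,\delta$. Its term linear in
$r$ cancels the term $rk^-\delta/x$ of $\Omega^r_\tau$ found in Example~\ref{ex:12}.
\end{example}

\section{Factorisation and degree bounds}\label{sec:factor}

\subsection{The factorisation}
For $r>N_0$, we use Lemma~\ref{lem:group} to write $\Omega^r=R^r\circ S^r$ with
$R^r\in G_+$ and $S^r\in G_-$. The recursion for $R^r_\tau$ and $S^r_\tau$ only involves
types of size at most $N(\tau)$. These classes are therefore defined for all $r>N(\tau)$,
independently of $N_0$.

\begin{theorem}\label{thm:factor}
The class $S_\tau=S^r_\tau$ does not depend on $r>N(\tau)$. Thus
\begin{equation}\label{eq:factor}
 \Omega^r_\tau=R^r_\tau+S_\tau+\sum_{\Gamma\text{ non-trivial}}\frac{\prod_ew_e}{|\Aut\Gamma|}\,
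 \xi_{\Gamma*}\Big(\prod_{v\text{ lower}}R^r_{\tau_v}\prod_{v\text{ upper}}S_{\tau_v}\Big).
\end{equation}
The classes $R^r_\tau$ have the following properties.
\begin{enumerate}
 \item Their coefficients in $x$ are cycles of dimension at least $\chi$.
 \item We have $R^r_\tau=0$ in genus zero and $R^r_\tau=r$ in genus one.
 \item For large $r$ they are polynomials in $r$, divisible by $r$ and of degree at most
 $2g-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N_0=N(\tau)$ and $r,r',s>N_0$. By Proposition~\ref{prop:bilinear}, the family
\[
 S^r\circ\overline\Omega{}^{\,s}=(R^r)^{-1}\circ\big(\Omega^r\circ\overline\Omega{}^{\,s}\big)
\]
lies in $G_+$, and the same is true for $r'$. Hence $S^r\circ(S^{r'})^{-1}$ lies in
$G_+\cap G_-=\{0\}$. This proves that $S^r=S^{r'}$.

The class $R^r_\tau$ is polynomial in $x$ and homogeneous of degree $g-1$. Its
coefficients therefore have codimension at most $g-1$, which gives (1) and the vanishing
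in genus zero. In genus one, $R^r_\tau$ is a scalar. The other terms on the right of
\eqref{eq:factor} then have positive codimension, so this scalar is $D^{-1}_\tau(r)=r$.

We prove (3) by induction on $\chi$, taking the part of \eqref{eq:factor} which is
polynomial in $x$. The left-hand side has the required form by \eqref{eq:regular}. A
non-trivial graph with non-zero contribution has at least one lower vertex, and all its
lower vertices have positive genus. By induction, its contribution is divisible by $r$
and has degree at most $\sum_{v\text{ lower}}(2g_v-1)\le2g-1$.
\end{proof}

\begin{remark}
By (3), $S_\tau$ is the constant term of the polynomial $\Omega^r_\tau$, that is,
\[
 S_\tau=\sum_{u\ge0}D^u_\tau(0)\,x^{-u-1}.
\]
Its coefficients are the classes identified in \cite{CH24}. Equation \eqref{eq:factor}
determines every coefficient of every $\sC^{g+u}(r)$ from these classes and from Chiodo
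classes of codimension less than the genus.
\end{remark}

\subsection{The degree bounds}

\begin{theorem}\label{thm:bound}
Let $\tau$ be a type, let $0\le u\le\chi-1$ and put $d=\chi-1-u$. For large $r$, the class
$r^{-u}\sC^{g+u}(r)$ is a polynomial in $r$ of degree at most $J_k(g,d)$.
\end{theorem}

\begin{proof}
We take the coefficient of $x^{-u-1}$ in \eqref{eq:factor}. The term $R^r_\tau$ does not
contribute, and $S_\tau$ contributes a constant. Suppose that a non-trivial graph
contributes to the coefficient of $r^j$. Its contribution is a sum of push-forwards of
products of cycles on the vertices, whose dimensions add up to $d$. By
Theorem~\ref{thm:factor}, all lower vertices have positive genus, and
\begin{equation}\label{eq:ineq}
 1\le j\le\sum_{v\text{ lower}}(2g_v-1),\qquad \sum_{v\text{ lower}}(2g_v-2+n_v)\le d .
\end{equation}
Let $h\le g$ be the total genus of the lower vertices. The first inequality gives
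$j\le2h-1\le 2g-1$. As $n_v\ge1$, the two inequalities together give $j\le d$. This is the
claim for $k<0$.

Now let $k\ge0$. At a lower vertex we have
$\sum_{i\in v}a_i=k\chi_v+\sum_{e\ni v}w_e>0$, so the vertex carries a leg as well as an
edge. Thus $n_v\ge2$, and \eqref{eq:ineq} gives $2h\le d$. Hence
$j\le2\min(g,\lfloor d/2\rfloor)-1$.
\end{proof}

For specific weights, \eqref{eq:ineq} can give better bounds.

\begin{example}\label{ex:principal}
Let $k=2$ and $a_i\in\{1,3\}$, as for the principal strata of quadratic differentials.
Consider a lower vertex of genus $h\ge1$ with $m$ legs and $e\ge1$ edges. Then
$2(2h-2+m+e)\le3m-e$, so $m\ge3$ and $\chi_v\ge4$. Hence all classes $\sC^{g+u}(r)$ of
dimension at most three are monomials.
\end{example}

\subsection{Closed expressions}
In small dimension we can list the graphs. Write $Z_g(a)=D^{\chi-1}_\tau(0)$ for the
zero-dimensional coefficient of $S_\tau$. Its degree is the top Chiodo coefficient of
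\cite{MP26}.

\begin{theorem}\label{thm:low}
Let $\tau$ be a type, let $r>N(\tau)$, and let $u=\chi-1-d\ge0$.
\begin{enumerate}
 \item If $d=0$, then $\sC^{g+u}(r)=r^uZ_g(a)$.
 \item If $d=1$, and $k\ge0$ or $g=0$, then $\sC^{g+u}(r)=r^uD^u_\tau(0)$.
 \item If $d=1$, $k<0$ and $g\ge1$, then
 \[
  \sC^{g+u}(r)=r^uD^u_\tau(0)+r^{u+1}\,|k|\;
  \xi_*\big([\Mbar_{1,1}]\times Z_{g-1}(a_1,\dots,a_n,-k)\big).
 \]
 \item If $d=2$, $k\ge0$ and $g\ge1$, then
 \[
  \sC^{g+u}(r)=r^uD^u_\tau(0)+r^{u+1}\sum_{i=1}^n(a_i-2k)^+\,
  \xi_{i*}\big([\Mbar_{1,2}]\times Z_{g-1}(a_1,\dots,a_i-2k,\dots,a_n)\big),
 \]
 where $\xi_i$ attaches a curve of genus one carrying the $i$-th marking.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:factor}(1) and (2), which hold for all $r>N(\tau)$, a non-trivial
graph can contribute only if its lower vertices have positive genus and
$\sum_{v\text{ lower}}\chi_v\le d$. For $d=0$ there is no such graph.

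For $d=1$ there must be a single lower vertex, with $(g_v,n_v)=(1,1)$. Its edge has
$w_e=-k$, so the graph exists only for $k<0$ and $g\ge1$. For $d=2$ and $k\ge0$ there must
be a single lower vertex of genus one, with one leg $i$ and one edge, and
$w_e=a_i-2k$. In both cases the graph has one upper vertex and no automorphisms. The lower
vertex contributes $r$ times its fundamental class, so the upper vertex contributes its
zero-dimensional class.
\end{proof}

Parts (2) and (3) prove the conjecture of M\"oller and Prado. The only next-to-top class
which they do not cover is $\sC^0(r)=1$ on $\Mbar_{1,1}$.

\section{Sharpness of the degree bounds}\label{sec:sharp}

We now show that no exponent can be removed from \eqref{eq:range}.

\begin{theorem}\label{thm:sharp}
Fix a type $(g,n,a^0)$ with $n\ge2$, and put $a=a^0+(-t,t,0,\dots,0)$. For all
sufficiently large integers $t$, the following holds. For $0\le u\le\chi-1$ and
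$0\le j\le J_k(g,\chi-1-u)$, the coefficient of $r^{u+j}$ in $\sC^{g+u}(r)$ is not
numerically trivial.
\end{theorem}

We will construct a class whose pairing with $D^u_\tau(r)$ has degree exactly $j$ in $r$.
It is supported on a boundary stratum whose dual graph is a tree. One vertex of this
tree, the \emph{core}, carries the first marking. We call the other vertices
\emph{blocks}.

\subsection{The core}

\begin{lemma}\label{lem:core}
Let $\tau=(g,n,a)$ be as in Theorem~\ref{thm:sharp}. Let $b\in\{0,1\}$ and suppose that
$u=\chi-1-b\ge0$. Then
\[
 I(t)=\int_{\Mbar_{g,n}}\psi_1^b\,D^u_\tau(r)
\]
is independent of $r>N(\tau)$, and it is non-zero for large $t$.
\end{lemma}

\begin{proof}
Independence of $r$ follows from Theorem~\ref{thm:low}, since $\psi_1$ vanishes on the
second term in part (3). For large $t$ we have $N(\tau)=t+O(1)$, so we may take $r=2t$.
Then
\[
 I(t)=(2t)^{2g+u}\int\psi_1^b\;r^{1-2g}\epsilon_*c_{g+u}(-R\pi_*\cT).
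\]
By Lemma~\ref{lem:limit}, $t^{-2g-u}I(t)$ converges to a limit which depends on neither
$k$ nor $a^0$. It suffices to show that this limit is non-zero for $k=0$ and $a^0=0$.

In that case, let $r>t$. The $r$-th power of $\cT(-p_1)$ is $\cO(-(r-t)p_1-tp_2)$, which
has no sections on any fibre. So $-R\pi_*\cT(-p_1)$ is a vector bundle, and
$(x-t\psi_1)\Omega^r_\tau$ is polynomial in $x$ by \eqref{eq:shift}. This means that
$D^u_\tau(r)=(t\psi_1)^uD^0_\tau(r)$. We take the constant term in $r$ and use the formula
of Buryak, Shadrin, Spitz and Zvonkine \cite{BSSZ15},
\[
 \int\DR_g(a)\,\psi_1^{2g-3+n}=[z^{2g}]\,\frac{\prod_{i\ge2}\mathcal S(a_iz)}{\mathcal S(z)},
 \qquad \mathcal S(z)=\frac{\sinh(z/2)}{z/2}.
\]
We obtain $I(t)=t^u[z^{2g}]\,\mathcal S(tz)/\mathcal S(z)$, so the limit is
$1/(4^g(2g+1)!)$.
\end{proof}

\subsection{The blocks}
A \emph{block} consists of a type $\sigma$, a marking $\bullet$ of negative weight $-w$,
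and a class $\gamma$ of codimension $\chi(\sigma)-1$. Its \emph{value} is the polynomial
\[
 Q(r)=\int\gamma\,(x-w\psi_\bullet)\,\Omega^r_\sigma
 =\int\gamma\,\big(D^0_\sigma(r)-w\psi_\bullet D^{-1}_\sigma(r)\big).
\]

\begin{lemma}\label{lem:blocks}
The following blocks have non-zero value, of exactly the stated degree in $r$.
\begin{enumerate}
 \item[(a)] On $\Mbar_{0,3}$, the class $\gamma=1$: degree $0$.
 \item[(b)] On $\Mbar_{1,2}$ with $w>|k|$, the class $\gamma=w\delta-k^-\psi$: degree $0$.
 \item[(c)] On $\Mbar_{h,2}$ with $h\ge1$ and $k\ge0$, the class
 $\gamma=\lambda_h\psi_\bullet^{h-1}$: degree $2h-1$.
 \item[(d)] On $\Mbar_{h,1}$ with $h\ge1$ and $k<0$, the class
 $\gamma=\lambda_h\psi_\bullet^{h-2}$ for $h\ge2$, or $\gamma=1$ for $h=1$: degree $2h-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) we have $Q=1$. In case (b) the weights are $(w+2k,-w)$. We use
Example~\ref{ex:12}, together with $\int\psi^2=\frac1{24}$, $\int\psi\delta=0$ and
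$\int\delta^2=-\frac1{24}$. This gives
\[
 Q=\int(w\delta-k^-\psi)\Big((w+k)^2\psi-\lambda_1+r\,(k^-\delta-w\psi)\Big)
 =-\frac{w+k^-\big((w+k)^2-1\big)}{24}<0 .
\]

In cases (c) and (d), the cycle $D^0_\sigma$ has dimension $2h-1$ and $2h-2$
respectively. In both cases its degree in $r$ is less than $2h-1$, by
Theorem~\ref{thm:bound}. So $Q$ has degree at most $2h-1$ by \eqref{eq:regular}. Its
coefficient of $r^{2h-1}$ is computed by \eqref{eq:leading}. Using the string equation in
case (c), and $\psi_1=\lambda_1$ on $\Mbar_{1,1}$ in case (d), we find
\[
 [r^{2h-1}]\,Q=(-1)^h\,w\int_{\Mbar_{h,1}}\lambda_h\lambda_{h-1}\psi_1^{h-1}
 =(-1)^h\,w\,\frac{|B_{2h}|}{2^{2h-1}\,(2h-1)!!\;2h}\neq0 .
\]
The last evaluation is due to Faber \cite{Fab99}, see also \cite{GeP98}.
\end{proof}

\subsection{The final proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
There are finitely many pairs $(u,j)$, so we may fix one of them. Put $d=\chi-1-u$.

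We first choose the blocks which produce the power $r^j$. Let $m=0$ if $j=0$, let $m=1$
if $j$ is odd, and let $m=2$ otherwise. Choose $h_1,\dots,h_m\ge1$ with
$\sum(2h_i-1)=j$. We take blocks of genera $h_1,\dots,h_m$, of kind (c) if $k\ge0$ and of
kind (d) if $k<0$. Let $d_0$ be the sum of their values of $\chi$, so that $d_0=j+m$ for
$k\ge0$ and $d_0=j$ for $k<0$. The inequality $j\le J_k(g,d)$ implies
\[
 g'\coloneqq g-\sum_i h_i\ge0,\qquad d_0\le d .
\]

Call the markings $3,\dots,n$ and the blocks of kind (d) \emph{spare}, and let $\ell$ be
their number. For either sign of $k$ we have $\chi-d_0=2g'+\ell$, and hence
$0\le d-d_0<2g'+\ell$. We can therefore write
\[
 d-d_0=b+b_0+2b_1,\qquad b\in\{0,1\},\quad 0\le b_0\le\ell,\quad 0\le b_1\le g'.
\]

We now assemble the tree. Form a chain out of $b_0$ blocks of kind (a), $b_1$ blocks of
kind (b), and the blocks of kind (c). Place the second marking at one end of the chain,
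and attach the other end to the core. If the chain is empty, place the second marking on
the core. The core has genus $g'-b_1$ and carries the first marking. Attach one spare
item to each block of kind (a), and the remaining spare items to the core. The core is
stable, since
\[
 \chi_{\mathrm{core}}=\chi-d_0-b_0-2b_1=u+1+b .
\]

There is a unique way to put opposite weights on the two halves of each edge so that
every vertex has a type. On each block, let $\bullet$ be the half-edge pointing towards
the core. Its weight is $k(2h-1)<0$ on a block of kind (d) and genus $h$. On the chain,
its weight is $-t$ plus a constant. So for large $t$, Lemma~\ref{lem:blocks} applies to
all blocks and Lemma~\ref{lem:core} applies to the core.

Let $\xi$ be the gluing map of the tree, and put
\[
 \gamma=\xi_*\Big(\psi_1^b\times\prod_{v\text{ block}}\gamma_v\Big).
\]
There is one edge for each block, so $\gamma$ has codimension
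$b+\sum_{v\text{ block}}\chi_v=d$. We apply \eqref{eq:split} at every edge and take the
coefficient of $x^{-u-1}$. For large $r$ this gives
\[
 \int_{\Mbar_{g,n}}\gamma\,D^u_\tau(r)
 =\Big(\int\psi_1^b\,D^u_{\mathrm{core}}(r)\Big)\prod_{v\text{ block}}Q_v(r).
\]
The first factor is a non-zero constant, and the product has degree exactly
$\sum(2h_i-1)=j$. Hence the coefficient of $r^j$ in $D^u_\tau(r)=r^{-u}\sC^{g+u}(r)$ pairs
non-trivially with $\gamma$.
\end{proof}

\end{document}
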